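\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\D}{\mathcal D}
\newcommand{\B}{\mathcal B}
\newcommand{\jv}{\langle v\rangle}
\newcommand{\jw}{\langle w\rangle}
\newcommand{\eps}{\varepsilon}

\title{Bistability and hysteresis for the Landau-Coulomb equation\\ in an electric field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the electrons of a partially ionized plasma in an electric field. They undergo Landau-Coulomb collisions with each other and with ions, and hard-sphere collisions with neutral atoms. For small mass ratio and an explicit range of fields, we prove that there are at least three smooth steady states, and that cold and hot initial data stay apart for all time. This confirms the hysteresis predicted by Gurevich, which had been proved only for simplified collision terms. The proof derives Ohm's law with the Spitzer-H\"arm conductivity, and a closed equation for the electron temperature, from estimates that are uniform in time and in the mass ratio.
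\end{abstract}

\section{Introduction}

We establish bistability for the spatially homogeneous kinetic equation
\begin{equation}\label{eq:main}
\delta\,\partial_t f+\sqrt\delta\,E\,\partial_{v_1}f=Q(f)+L_if+L_nf,\qquad f(0)=f_0 .
\end{equation}
Here $f(t,\cdot)$ is a probability density on $\R^3$ describing electrons of unit mass, and $E=E(t)\in\R$ is the electric field. Ions and neutral atoms have mass $1/\delta$ and are kept at unit temperature. Their velocities therefore have distribution $\M_\delta$, where
\[
\M_T(v)=(2\pi T)^{-3/2}e^{-|v|^2/2T},\qquad \M=\M_1 .
\]
With $a(z)=\Pi(z)/|z|$ and $\Pi(z)=\mathrm{Id}-z\otimes z/|z|^2$, the collision operators are
\begin{align*}
Q(f)&=\nabla\cdot\int a(v-w)\big(f(w)\nabla f(v)-f(v)\nabla f(w)\big)\,dw,\\
L_if&=Z\,\nabla\cdot\int a(v-w)\big(\M_\delta(w)\nabla f(v)-\delta f(v)\nabla\M_\delta(w)\big)\,dw,\\
L_nf&=\kappa\iint|v-w|\big(f(v')\M_\delta(w')-f(v)\M_\delta(w)\big)\,d\omega\,dw .
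\end{align*}
In the last line $d\omega$ is the uniform probability on $\mathbb S^2$, and
\[
v'=\frac{\delta v+w+|v-w|\omega}{1+\delta},\qquad w'=\frac{\delta v+w-\delta|v-w|\omega}{1+\delta}.
\]
The constant $Z>0$ is the ionic charge, and $\kappa>0$ is proportional to the density of neutrals. The powers of $\delta$ in \eqref{eq:main} only fix the units of time and field. We write
\[
T(f)=\frac13\int|v|^2f\,dv,\qquad J(f)=\frac1{\sqrt\delta}\int v_1f\,dv
\]
for the temperature and the rescaled current.

Two effects compete in \eqref{eq:main}: the field heats the electrons and the heavy particles cool them. Coulomb collisions weaken with speed, so hotter electrons absorb more power and lose less of it, until the neutrals take over. From a balance of this kind, Gurevich \cite{Gur1,Gur2} predicted that one field can sustain two stable electron temperatures, with hysteresis between them. See also \cite{LR} for a fluid description.

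The closest rigorous work is due to Carlen, Esposito, Lebowitz, Marra and Rokhlenko \cite{CELMR1,CELMR2}; see also \cite[Section 5]{CLM}. They obtained multiple stable states for a model with simplified collision terms, in which the electron-electron term is multiplied by a large parameter. The distribution is then close to a drifting Maxwellian. To our knowledge the problem has remained open for the actual operators. In \eqref{eq:main} all three operators have the same strength, and the current is not that of a drifting Maxwellian. Moreover, the Coulomb operators degenerate at large speeds. Without neutrals this causes runaway \cite{HHJW}.

Our only small parameter is the mass ratio $\delta$. As $\delta\to0$, we show that $f$ follows a Maxwellian $\M_{\Theta(t)}$ whose temperature solves
\begin{equation}\label{eq:ODE}
\tfrac32\,\Theta'=E^2\sigma(\Theta)-G(\Theta),\qquad G(T)=2\sqrt{2/\pi}\,\frac{T-1}{T^{3/2}}\,(Z+4\kappa T^2).
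\end{equation}
The coefficient $\sigma$ is the conductivity of Spitzer and H\"arm \cite{SH}, with the neutrals included. Set $\nu(v)=2Z|v|^{-3}+\kappa|v|$ and
\[
\B_T(\psi)=\int\M_T\,\nu\psi^2\,dv+\frac12\iint\M_T(v)\M_T(w)\big|a^{1/2}(v-w)(\nabla\psi(v)-\nabla\psi(w))\big|^2dv\,dw .
\]
Let $\mathcal S$ be the space of functions $v_1\zeta(|v|)$ with $\zeta\in C_c^\infty(0,\infty)$. Then
\begin{equation}\label{eq:sigma}
\sigma(T)=\frac1T\sup_{0\ne\psi\in\mathcal S}\frac{\big(\int\M_T\,v_1\psi\,dv\big)^2}{\B_T(\psi)},\qquad\text{and we put}\qquad \Phi=\frac G\sigma .
\end{equation}
The equilibria of \eqref{eq:ODE} solve $E^2=\Phi(T)$, and $\Phi$ is not monotone if $\kappa/Z$ is small.

In summary, we prove that
\begin{enumerate}
\item the kinetic equation has several steady states for the same field,
\item it has a cold and a hot regime, each of which persists for all time,
\item its solutions obey Ohm's law and \eqref{eq:ODE}, even for data far from equilibrium.
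\end{enumerate}

We call $f_0$ \emph{admissible} if it is a probability density with finite entropy and finite moments of all orders. Weak solutions are defined in Section~\ref{sec:setup}, where we also state that they exist globally for such data. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $0<\kappa\le Z/500$ and $T_*=\sqrt{Z/(4\kappa)}$. Fix $E_0>0$ in the nonempty range
\begin{equation}\label{eq:range}
\frac{128}{3\pi}\,Z\kappa<E_0^2<\frac{Z^2}{36}.
\end{equation}
\begin{enumerate}
\item[(i)] For all small $\delta$, equation \eqref{eq:main} with $E\equiv E_0$ has three steady states $f_1,f_2,f_3$. They are positive Schwartz functions of unit mass, and
\[
T(f_1)<\tfrac32<T(f_2)<T_*<T(f_3).
\]
\item[(ii)] Let $f_0$ be admissible and $E\equiv E_0$. For all small $\delta$, depending on $f_0$, every weak solution has the following property. If $T(f_0)<\frac32$, then $T(f(t))<\frac32$ for all $t\ge0$. If $T(f_0)>T_*$, then $T(f(t))>T_*$ for all $t\ge0$.
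\item[(iii)] There are two Lipschitz fields $E(t)$, independent of $\delta$, which vanish at $t=0$ and equal $E_0$ after some time $t_1$, with the following property. For all small $\delta$ and all $t\ge t_1$, every weak solution with $f_0=\M$ satisfies $T(f(t))<\frac32$ for the first field, and $T(f(t))>T_*$ for the second.
\end{enumerate}
\end{theorem}

It rests on the next theorem, which holds for all $Z,\kappa>0$.

\begin{theorem}\label{thm:limit}
Given $R,\ell,\eps>0$, there is $\delta_0>0$ such that the following holds for $\delta<\delta_0$.
\begin{enumerate}
\item[(i)] Let $f$ be a weak solution with $|E|+|E'|\le R$ and $\int f_0\log(f_0/\M)+\int\jv^9f_0\le R$. Let $t_0\ge0$ be arbitrary, and let $\Theta$ solve \eqref{eq:ODE} with $\Theta(t_0)=T(f(t_0))$. Then for all $t\in[t_0,t_0+\ell]$,
\[
|T(f(t))-\Theta(t)|+\int_{t_0}^t\|f-\M_\Theta\|_{L^1}\,ds+\Big|\int_{t_0}^t\big(J(f)-E\sigma(\Theta)\big)\,ds\Big|\le\eps .
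\]
\item[(ii)] Every steady state with $|E|\le R$ satisfies, with $T=T(f)$,
\[
|E^2-\Phi(T)|+\|f-\M_T\|_{L^1}+|J(f)-E\sigma(T)|\le\eps .
\]
\end{enumerate}
\end{theorem}

\begin{remark}
We write $\jv=(1+|v|^2)^{1/2}$. The constants $C,c>0$ may depend on $Z,\kappa,R,\ell$ and on the orders of the moments involved. They do not depend on $\delta$, except where stated.
\end{remark}

The proof uses two scales in the entropy production. It is of order $\delta$, which forces the odd part of $f$ to be of order $\sqrt\delta$. In the radial direction the ions diffuse at a rate that is itself of order $\delta$. The same bound therefore controls a weighted Fisher information, including on the small scale $|v|\sim\sqrt\delta$ where the ions live. At large speeds we combine Coulomb friction with a corrected test function that absorbs the field.

Several ingredients are classical. Controlling the Coulomb singularity by the entropy production goes back to Villani \cite{Vil}. Its use for weighted Fisher information and moments follows Desvillettes \cite{Des}. Extracting a linearized equation from an entropy bound is the method of Bardos, Golse and Levermore \cite{BGL}. Formal expansions in the mass ratio can be found in \cite{DL}, and Ohm's law is derived from the Vlasov-Maxwell-Boltzmann system, in other scalings, in \cite{JM}.

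We do not claim that there are exactly three steady states, nor that solutions converge to one of them. The threshold for $\delta$ comes from compactness and is not explicit.

\section{Weak formulation and outline of the proof}\label{sec:setup}

\subsection{Weak solutions}

Throughout, $0<\delta\le\frac12$. We write $r=|v|$, $z=v-w$, $f_*=f(w)$, $\check f(v)=f(-v)$ and $m_k=\int\jv^kf$. Let $b=\nabla\cdot a=-2z/|z|^3$. Since $a(z)w=a(z)v$, we have
\[
L_if=Z\nabla\cdot\big(A_\delta(\nabla f+vf)\big),\qquad A_\delta=a*\M_\delta .
\]
The operators act on test functions through
\begin{align*}
K_\varphi(v,w)&=(\nabla_v-\nabla_w)\cdot\big(a(z)(\nabla\varphi-\nabla\varphi_*)\big)=a:(\nabla^2\varphi+\nabla^2\varphi_*)+2b\cdot(\nabla\varphi-\nabla\varphi_*),\\
L_i^*\varphi&=Z\big(\nabla\cdot(A_\delta\nabla\varphi)-A_\delta v\cdot\nabla\varphi\big),\\
L_n^*\varphi&=\kappa\iint|z|\big(\varphi(v')-\varphi(v)\big)\M_\delta(w)\,d\omega\,dw .
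\end{align*}
Let $h=f/\M$ and $d\varpi=\kappa|z|\M(v)\M_\delta(w)\,d\omega\,dw\,dv$. Under $\varpi$ the pair $(v,v')$ is symmetric. With primes denoting evaluation at $v'$, this gives
\begin{equation}\label{eq:db}
\int fL_n^*\varphi=-\frac12\int(h'-h)(\varphi'-\varphi)\,d\varpi .
\end{equation}
The relative entropy is $H(f)=\int f\log h\ge0$. Its rescaled production is $\D=(D_e+D_i+D_n)/\delta$, where
\begin{gather*}
D_e=2\iint\big|a^{1/2}(\nabla_v-\nabla_w)\sqrt{ff_*}\big|^2,\qquad D_i=Z\int\big|A_\delta^{1/2}(2\nabla\sqrt f+v\sqrt f)\big|^2,\\
D_n=\frac12\int(h'-h)\log\frac{h'}h\,d\varpi .
\end{gather*}

A \emph{weak solution} is a weakly continuous family of probability densities $f(t)$, $t\ge0$, with $H(f_0)<\infty$, all moments locally bounded in time and $\D\in L^1_{\rm loc}[0,\infty)$, which has two further properties. First,
\begin{equation}\label{eq:weak}
\delta\frac d{dt}\int f\varphi=\int f\big(\sqrt\delta E\,\partial_1\varphi+L_i^*\varphi+L_n^*\varphi\big)+\frac12\iint ff_*K_\varphi
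\end{equation}
for all $\varphi\in C^2$ whose derivatives up to order two grow at most polynomially. Second,
\begin{equation}\label{eq:entropy}
H(f(t))+\int_s^t\D\le H(f(s))+\int_s^tEJ
\end{equation}
for $s=0$ and almost every $s>0$, and all $t\ge s$. The last integral in \eqref{eq:weak} converges by \eqref{eq:fisher} below. A \emph{steady state} is a weak solution for which $f$ and $E$ do not depend on time.

\begin{theorem}\label{thm:exist}
Let $0<\delta\le\frac12$.
\begin{enumerate}
\item[(i)] For admissible $f_0$ and bounded Lipschitz $E$, a global weak solution exists.
\item[(ii)] Every steady state is a positive Schwartz function.
\item[(iii)] For each $E_+>0$ there is a compact connected set $\mathcal C\subset[0,E_+]\times(0,\infty)$ that meets both $\{E=0\}$ and $\{E=E_+\}$, such that every $(E,T)\in\mathcal C$ is the field and the temperature of a steady state.
\end{enumerate}
\end{theorem}

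Section~\ref{sec:uniform} contains the uniform estimates, and Section~\ref{sec:limit} the limit $\delta\to0$. Theorem~\ref{thm:exist} is proved in Section~\ref{sec:exist}. In Section~\ref{sec:ode} we see that $\mathcal C$ must follow the curve $E^2=\Phi(T)$, and therefore crosses the line $E=E_0$ at least three times.

\subsection{Preliminaries}

We begin with the diffusion matrix of the ions. Let $\mu(r)=\int_{|w|<r}\M_\delta$.

\begin{lemma}\label{lem:eig}
We have $A_\delta=\lambda\,\frac{v\otimes v}{r^2}+\Lambda\,\Pi(v)$, where
\[
\lambda=\frac{2\delta\mu}{r^3}\simeq\frac\delta{(r+\sqrt\delta)^3},\qquad\Lambda\simeq\frac1{r+\sqrt\delta},
\]
with absolute constants. Moreover, $\nabla\cdot A_\delta=-2\mu v/r^3$ and $\nabla\cdot(\lambda v)=8\pi\delta\M_\delta$.
\end{lemma}

\begin{proof}
The form of $A_\delta$ follows from rotation invariance. Newton's theorem gives $\nabla\cdot A_\delta=b*\M_\delta=-2\mu v/r^3$. Next,
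\[
A_\delta v=\int a(z)w\,\M_\delta(w)\,dw=-\delta\,b*\M_\delta,
\]
which gives $\lambda$ and $\nabla\cdot(\lambda v)$. By scaling it suffices to check the two-sided bounds for $\delta=1$. They follow from positivity, continuity and $\lambda+2\Lambda=2|\cdot|^{-1}*\M\sim2/r$.
\end{proof}

\begin{lemma}\label{lem:fisher}
Every probability density satisfies
\begin{gather}
\|\jv^{-3/2}\sqrt f\|_{H^1}^2+\|\jv^{-3}f\|_{L^3}+\sup_w\int\frac{f\,dv}{\jv^3|v-w|^2}\le C(1+\D),\label{eq:fisher}\\
\int\frac fr\le C(1+\D)^{1/2},\qquad H(f)\le C(\D+m_2),\label{eq:cons}\\
\int\frac{\big|\sqrt f-\sqrt{\check f}\,\big|^2}{r^2(r+\sqrt\delta)}\le C\int\frac{|\Pi(v)\nabla\sqrt f|^2}{r+\sqrt\delta}\le C\delta\D .\label{eq:odd}
\end{gather}
\end{lemma}

\begin{proof}
Lemma~\ref{lem:eig} gives $A_\delta\ge c\,\delta\jv^{-3}\mathrm{Id}$, which bounds the first term in \eqref{eq:fisher}. The other two follow from the inequalities of Sobolev and Hardy. Cauchy-Schwarz on the unit ball then bounds $\int f/r$. By Jensen's inequality,
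\[
\int f\log f\le\tfrac12\log\int\jv^{-9}f^3+\tfrac92\int f\log\jv ,
\]
which bounds $H$. Finally, \eqref{eq:odd} combines Poincar\'e's inequality on spheres with the tangential part of $D_i$.
\end{proof}

Fix a smooth nonincreasing function $\chi$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Put $\chi_\rho=\chi(|z|/\rho)$.

\begin{lemma}\label{lem:Q}
If $|\nabla^2\varphi|\le\jv^j$ with $j\ge0$, and $0<\rho\le1$, then
\begin{equation}\label{eq:near}
\Big|\iint ff_*\chi_\rho K_\varphi\Big|\le C\sqrt{\rho D_e}\;m_j .
\end{equation}
If $\varphi=\jv^k$ with $k\ge4$, then for $|z|\ge1$,
\begin{equation}\label{eq:far}
K_\varphi\le-2k\frac{(\jv^{k-2}-\jw^{k-2})(|v|^2-|w|^2)}{|z|^3}+C\big(\jv^{k-4}|w|^2+\jw^{k-4}|v|^2\big).
\end{equation}
\end{lemma}

\begin{proof}
Since $a(z)z=0$, the factor $\chi_\rho$ can be moved inside the divergence that defines $K_\varphi$. Integration by parts and Cauchy-Schwarz bound the left side of \eqref{eq:near} by
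\[
C\sqrt{D_e}\Big(\iint_{|z|\le2\rho}ff_*\,|z|\jv^{2j}\Big)^{1/2}.
\]
On the domain of integration $\jv\simeq\jw$, and \eqref{eq:near} follows.

For $\varphi=\jv^k$, direct computation shows that $K_\varphi$ equals the first term in \eqref{eq:far} plus
\[
k(k-2)(\jv^{k-4}+\jw^{k-4})\,|v\wedge w|^2|z|^{-3}.
\]
We conclude with $|v\wedge w|\le|z|\min(|v|,|w|)$.
\end{proof}

\section{Estimates uniform in the mass ratio}\label{sec:uniform}

\subsection{Collisions with the heavy particles}

\begin{lemma}\label{lem:n}
Let $\psi$ be odd, with $|\psi|\le\jv^{j+1}$ and $|\nabla\psi|\le\jv^j$ for some $j\ge0$. Then
\begin{align}
|L_n^*\psi+\kappa r\psi|&\le C(\sqrt\delta+\delta r)\jv^{j+1},\label{eq:n1}\\
|L_n^*(v_1/r)+\kappa v_1|&\le C\sqrt\delta\,\jv,\label{eq:n2}\\
|\delta^{-1}L_n^*(r^2/2)+\kappa(r^3-4r)|&\le C\sqrt\delta\,\jv^3,\label{eq:n3}\\
L_n^*\jv^9&\le\delta\,(C-c\jv^{10})\qquad\text{for small }\delta.\label{eq:n4}
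\end{align}
For every $k\ge2$, and with constants that depend on $\delta$, we also have
\begin{equation}\label{eq:n5}
L_n^*\jv^k\le C-c\jv^{k+1}.
\end{equation}
\end{lemma}

\begin{proof}
We have $|v'-r\omega|\le2(\delta r+|w|)$, $\big||z|-r\big|\le|w|$ and $\langle v'\rangle\le C\jv\jw$. An odd function has zero mean on spheres, so
\[
L_n^*\psi+\kappa r\psi=\kappa\iint\Big(|z|\big(\psi(v')-\psi(r\omega)\big)-(|z|-r)\psi(v)\Big)\M_\delta\,d\omega\,dw .
\]
The mean value theorem gives \eqref{eq:n1}. For $\psi=v_1/r$ we use instead $|\psi(v')-\psi(r\omega)|\le2\min(1,|v'-r\omega|/r)$ and obtain \eqref{eq:n2}.

Next,
\[
\Delta:=|v'|^2-r^2=\frac2{(1+\delta)^2}(\delta v+w)\cdot(|z|\omega-z).
\]
Averaging in $\omega$ yields
\[
L_n^*\frac{r^2}2=-\frac\kappa{(1+\delta)^2}\int|z|\big(\delta r^2+(1-\delta)v\cdot w-|w|^2\big)\M_\delta\,dw .
\]
Gaussian integration by parts gives
\[
\int|z|\,v\cdot w\,\M_\delta=-\delta\int\frac{v\cdot z}{|z|}\M_\delta=-\delta r+O(\delta^{3/2}).
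\]
Also $\int|z|\M_\delta=r+O(\delta^{1/2})$ and $\int|z||w|^2\M_\delta=3\delta r+O(\delta^{3/2})$. This proves \eqref{eq:n3}.

Taylor's formula in the variable $r^2$ gives $\langle v'\rangle^9-\jv^9\le\frac92\jv^7\Delta+C\jv^5\jw^5\Delta^2$, where $|\Delta|\le4(\delta r+|w|)|z|$. Hence
\[
L_n^*\jv^9\le9\jv^7L_n^*(r^2/2)+C\jv^8(\delta^2r^2+\delta),
\]
and \eqref{eq:n4} follows from \eqref{eq:n3}. Finally, dominated convergence shows that, as $r\to\infty$,
\[
r^{-k-1}L_n^*\jv^k\to\kappa\Big(\int\Big|\frac{\delta e_1+\omega}{1+\delta}\Big|^kd\omega-1\Big)<0 .
\]
This gives \eqref{eq:n5}.
\end{proof}

Since $K_{r^2}=0$, the choice $\varphi=r^2/2$ in \eqref{eq:weak} gives the energy balance
\begin{equation}\label{eq:energy}
\frac32\frac d{dt}T(f)=EJ-\Gamma_i-\Gamma_n,
\end{equation}
where, by Lemma~\ref{lem:eig},
\[
\Gamma_i=2Z\int\frac\mu{r^3}\,v\cdot(\nabla f+vf),\qquad\Gamma_n=-\frac1\delta\int fL_n^*\frac{r^2}2 .
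\]
Let $\Gamma_i^\Omega$ denote the part of the integral $\Gamma_i$ taken over a set $\Omega$.

\begin{lemma}\label{lem:JG}
Every probability density satisfies, for $0<\rho\le1$,
\begin{gather}
|J|\le C\big(\sqrt{\D m_1}+m_1\big),\qquad|\Gamma_i|\le C(1+\D)^{3/4},\label{eq:JG}\\
|\Gamma_i^{\{r<\rho\}}|+|\Gamma_i^{\{r>1/\rho\}}|\le C\sqrt\rho\,(1+\D).\label{eq:Gtail}
\end{gather}
\end{lemma}

\begin{proof}
We use \eqref{eq:db}, the inequality $(h'-h)^2\le(h+h')(h'-h)\log(h'/h)$ and the bound $\int(h+h')\,d\varpi\le Cm_1$. They give
\[
\Big|\int fL_n^*(v_1/r)\Big|\le\int|h'-h|\,d\varpi\le C\sqrt{D_nm_1}.
\]
Together with \eqref{eq:n2}, this bounds $J$. Cauchy-Schwarz against the radial part of $D_i$ gives
\[
|\Gamma_i^\Omega|\le\delta^{-1}\sqrt{D_i}\Big(Z\int_\Omega f\lambda r^2\Big)^{1/2}\le C\sqrt\D\Big(\int_\Omega\frac fr\Big)^{1/2}.
\]
The remaining claims follow from \eqref{eq:fisher} and \eqref{eq:cons}.
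\end{proof}

\subsection{Entropy and moments}

\begin{proposition}\label{prop:unif}
Let $f$ be as in part (i) or part (ii) of Theorem~\ref{thm:limit}. For small $\delta$ and all $t\ge0$,
\begin{equation}\label{eq:unif}
H(f(t))+T(f(t))+\int_t^{t+1}(\D+m_6)\,ds\le C .
\end{equation}
\end{proposition}

\begin{proof}
\emph{Entropy and energy.} Let $Y=H+\frac32T$. By \eqref{eq:n3}, $\Gamma_n\ge cm_3-C$ for small $\delta$. By \eqref{eq:JG} and $m_1\le m_3^{1/3}$,
\[
-\D+2EJ-\Gamma_i-\Gamma_n\le C-c(\D+m_3).
\]
Also $Y\le C(\D+m_3)$ by \eqref{eq:cons}. Adding \eqref{eq:entropy} and \eqref{eq:energy}, we find
\[
Y(t)+c\int_s^t(Y+\D)\le Y(s)+C(t-s)
\]
for $s=0$ and almost every $s$, and all $t\ge s$. Hence $Y(t)\le Y(0)+C$ and $\int_t^{t+1}\D\le C$. For a steady state, the same inequality gives $Y+\D\le C$ directly. In both cases $m_2\le C$.

\emph{Moments.} Let $\varphi=\jv^9$. Choose a corrector $\psi=v_1\zeta(r)$, where $\zeta$ is smooth, vanishes for $r\le1$, and satisfies $\kappa r\zeta=9\jv^7$ for $r\ge2$. Then $|\nabla^j\psi|\le C\jv^{7-j}$ for $j\le2$, and $\partial_1\varphi=\kappa r\psi$ for $r\ge2$. Set
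\[
\Psi=\varphi+\sqrt\delta E\psi,\qquad X=\delta\int f\Psi\simeq\delta m_9 .
\]
We compute $X'$ from \eqref{eq:weak} and estimate the terms in turn.

By \eqref{eq:n1}, the leading contribution of the field cancels:
\[
\sqrt\delta\,|E(\partial_1\varphi+L_n^*\psi)|\le C+C\delta\jv^8 .
\]
The terms $\delta E^2\partial_1\psi$ and $\delta^{3/2}E'\psi$ are at most $C\delta\jv^7$. By \eqref{eq:n4}, all these terms together with $L_n^*\varphi$ are bounded by $C-c\delta\jv^{10}$.

For the ions, Lemma~\ref{lem:eig} gives $|L_i^*\psi|\le C\jv^4$ and
\[
L_i^*\varphi=Z\big(9\jv^7(8\pi\delta\M_\delta-\lambda r^2)+63\lambda r^2\jv^5\big)\le C/r+C\jv^5 .
\]

For the electrons we split $K_\Psi$ with $\chi_1$. By \eqref{eq:near}, the near part is at most $C\sqrt{\delta\D}\,m_7$. For $|z|\ge1$ we have $|K_\psi|\le C(\jv^6+\jw^6)$, so the far part of the corrector contributes at most $C\sqrt\delta\,m_6$. The first term in \eqref{eq:far} is nonpositive. Since $m_2\le C$, a fixed ball $\{|w|\le R_0\}$ carries half of the mass. Keeping only the region $|w|\le R_0$, $|v|\ge2R_0+2$, we bound the far part of $K_\varphi$ by $C-cm_6+Cm_5m_2$.

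We collect these estimates, using \eqref{eq:cons} and $m_5\le m_6^{5/6}$. For small $\delta$,
\[
X'+cm_6+c\,\delta m_{10}\le C(1+\D)+C\sqrt{\delta\D}\,m_7 .
\]
Since $m_7^2\le m_6m_8$, the last term is at most $\frac c2m_6+C\delta\D m_8$. Moreover, $\delta m_8\le\delta m_9^{8/9}\le C\delta^{1/9}(1+X)$. Therefore
\[
X'+c\,(m_6+X)\le C(1+\D)+C\delta^{1/9}\D X .
\]
Recall that $\int_t^{t+1}\D\le C$. For small $\delta$, Gronwall's lemma gives $X\le C$, and then $\int_t^{t+1}m_6\le C$. For a steady state $X'=0$ and $\D\le C$, so the same bounds follow without any assumption on the size of $f$.
\end{proof}

\section{The limit of small mass ratio}\label{sec:limit}

\subsection{The conductivity}

We first locate the function $\Phi$ defined in \eqref{eq:sigma}.

\begin{lemma}\label{lem:Phi}
The function $\sigma$ is positive and locally Lipschitz on $(0,\infty)$. We have $\Phi<0$ on $(0,1)$, and for $T\ge1$,
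\begin{equation}\label{eq:Phi}
\frac3{16}\le\frac{T^3\,\Phi(T)}{(T-1)(Z+4\kappa T^2)^2}\le\frac8{3\pi},
\end{equation}
where $T=1$ is understood as a limit.
\end{lemma}

\begin{proof}
For $k=-1,1,3,5$, the moment $\int r^k\M_T$ equals $\sqrt{2/\pi}\,T^{k/2}$ times $1,2,8,48$, respectively. Put
\[
\bar\nu=\frac1T\int\M_T\nu v_1^2=\bar\nu_i+\bar\nu_n,\qquad\bar\nu_i=\tfrac23\sqrt{2/\pi}\,ZT^{-3/2},\qquad\bar\nu_n=\tfrac83\sqrt{2/\pi}\,\kappa T^{1/2}.
\]
Then $G=3(T-1)\bar\nu$.

The double integral in $\B_T$ vanishes for $\psi=v_1$. Radial truncations of this function in \eqref{eq:sigma} therefore give $\sigma\ge1/\bar\nu$. Dropping the double integral and using Cauchy-Schwarz gives $\sigma\le\frac1{3T}\int\M_Tr^2/\nu$. With $\nu\ge2Zr^{-3}$ and with $\nu\ge\kappa r$, this yields $\sigma\bar\nu_i\le\frac{32}{3\pi}$ and $\sigma\bar\nu_n\le\frac{32}{9\pi}$. Thus
\[
1\le\sigma\bar\nu\le\frac{128}{9\pi},
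\]
which is \eqref{eq:Phi}.

Rescaling $v$ shows that $\sigma(T)=T^{3/2}s(\kappa T^2)$, where $s(k)$ is the value of $\sigma(1)$ for $\kappa=k$. By \eqref{eq:sigma}, $s(k)$ is nonincreasing and $ks(k)$ is nondecreasing. Hence $s$ is locally Lipschitz.
\end{proof}

In particular, for bounded continuous $E$, equation \eqref{eq:ODE} has unique global solutions in $(0,\infty)$.

The form $\B_T$ is associated with the operator
\[
\mathcal L_T\psi=\nu\psi-\int K_\psi(v,w)\M_T(w)\,dw .
\]
The limit $\delta\to0$ will give only a very weak solution of the corresponding linear problem. The next lemma shows that this determines the current.

\begin{lemma}\label{lem:ohm}
Suppose that $\int\M_T\,g^2r^{-3}<\infty$ and
\begin{equation}\label{eq:veryweak}
\int\M_T\,g\,\mathcal L_T\psi=\frac ET\int\M_T\,v_1\psi\qquad\text{for all }\psi\in\mathcal S .
\end{equation}
Then $\int\M_T\,g\,v_1=E\sigma(T)$.
\end{lemma}

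\begin{proof}
Let $A=a*\M_T$. Integrating by parts, we write $\mathcal L_T\psi=\nu\psi-\M_T^{-1}\nabla\cdot(\M_TA\nabla\psi)+\mathcal N\psi$, where
\[
\mathcal N\psi=\M_T^{-1}\nabla\cdot\big(\M_T\,a*(\M_T\nabla\psi)\big)=-8\pi\M_T\psi+\int\Big(\frac2{T|z|}-\frac{|v\wedge w|^2}{T^2|z|^3}\Big)\M_T(w)\psi(w)\,dw .
\]
The second equality uses $a*(\M_T\nabla\psi)=b*(\M_T\psi)+T^{-1}\big(a*(\M_T\psi)\big)v$.

The last kernel is symmetric and at most $C\jv^2/|z|$. By the Hilbert-Schmidt bound, the form $\int\M_T\phi\,\mathcal N\psi$ is continuous on $L^2(\M_T\jv^{-3})$. Since $\nu\ge c\jv^{-3}$ and $\B_T(\psi)\ge\int\M_T\nu\psi^2$, the form $\B_T$ is equivalent to
\[
\B^0(\psi)=\int\M_T\big(A\nabla\psi\cdot\nabla\psi+\nu\psi^2\big).
\]
Let $\mathcal H$ be the completion of $\mathcal S$ for either form.

The operator $\mathcal L_T$ commutes with rotations. We may therefore replace $g$, on each sphere, by its projection onto $v_1$. This does not change $\int\M_Tgv_1$, and \eqref{eq:veryweak} now holds for all $\psi\in C_c^\infty(\R^3\setminus\{0\})$. Since $\mathcal Ng\in L^2_{\rm loc}$, elliptic regularity gives $g\in H^2_{\rm loc}(\R^3\setminus\{0\})$.

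Take radial cutoffs $\xi_j\in C_c^\infty(\R^3\setminus\{0\})$ with $0\le\xi_j\le1$, $\xi_j\to1$ and $|\nabla\xi_j|\le C/r$. Testing with $\xi_j^2g$ gives
\[
\B^0(\xi_jg)=\int\M_T\,g^2A\nabla\xi_j\cdot\nabla\xi_j+\int\M_T\Big(\frac ETv_1-\mathcal Ng\Big)\xi_j^2g .
\]
The right side is bounded uniformly in $j$, because $|A|\le C/\jv$ implies $A\nabla\xi_j\cdot\nabla\xi_j\le Cr^{-3}$. Hence $g\in\mathcal H$. By \eqref{eq:veryweak}, $g$ is $E/T$ times the Riesz representative in $(\mathcal H,\B_T)$ of the functional $\psi\mapsto\int\M_Tv_1\psi$. The squared norm of this functional is $T\sigma(T)$, and the claim follows.
\end{proof}

\subsection{Local equilibrium and cooling}

\begin{lemma}\label{lem:static}
Let $\delta_n\to0$. Let $f_n$ be probability densities with $\D+m_6$ bounded and $T(f_n)\to T$. Then $T>0$,
\[
\sqrt{f_n}\to\sqrt{\M_T}\quad\text{in }L^2(\jv^5dv),\qquad\text{and}\qquad(\Gamma_i+\Gamma_n)(f_n)\to G(T).
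\]
\end{lemma}

\begin{proof}
By \eqref{eq:fisher} and the moment bound, a subsequence of $\sqrt{f_n}$ converges to some $\sqrt f$, weakly in $H^1_{\rm loc}$ and strongly in $L^2(\jv^5dv)$. By \eqref{eq:odd} the limit is radial, say $\sqrt f=\phi(r^2/2)$.

Since $D_e(f_n)\to0$, we have $\Pi(z)(\nabla_v-\nabla_w)\sqrt{ff_*}=0$. Now $\Pi(z)v=\Pi(z)w\ne0$ almost everywhere, so $\phi'(x)\phi(y)=\phi(x)\phi'(y)$ for almost all $x,y>0$. Thus $\phi$ is an exponential. Its mass and energy identify $f=\M_T$, and the whole sequence converges.

By \eqref{eq:n3}, the neutral part $\Gamma_n$ converges to
\[
\kappa\int\M_T(r^3-4r)=8\kappa\sqrt{2/\pi}\,T^{1/2}(T-1).
\]
On each annulus $\rho<r<1/\rho$, we have $\mu\to1$ uniformly and $\nabla f_n\rightharpoonup\nabla\M_T$ in $L^1$. With \eqref{eq:Gtail}, it follows that $\Gamma_i$ converges to
\[
2Z\Big(1-\frac1T\Big)\int\frac{\M_T}r=2Z\sqrt{2/\pi}\,T^{-3/2}(T-1).
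\]
The two limits add up to $G(T)$.
\end{proof}

\subsection{The current}

\begin{proposition}\label{prop:limit}
Let $\delta_n\to0$. Let $f_n$ be weak solutions, considered on a time interval of length $\ell$ which we translate to $[0,\ell]$. Assume that \eqref{eq:unif} holds uniformly, and that $E_n\to E$ uniformly. Then, along a subsequence, $T(f_n)$ converges uniformly to a solution $\Theta$ of \eqref{eq:ODE}, and
\[
f_n\to\M_\Theta\ \text{ in }L^1((0,\ell)\times\R^3),\qquad J(f_n)\rightharpoonup E\sigma(\Theta)\ \text{ in }L^1(0,\ell).
\]
\end{proposition}

\begin{proof}
We drop the index $n$ from $f$ and $\delta$, and pass to subsequences without comment.

\emph{Step 1: the temperature.} By \eqref{eq:energy}, \eqref{eq:JG}, \eqref{eq:n3} and $m_3\le m_6^{1/2}$, the derivative of $T(f)$ is bounded in $L^{4/3}(0,\ell)$. Hence $T(f)\to\Theta$ uniformly. The entropy bound and $\int f\log f\ge-\frac32\log(2\pi eT(f))$ give $\Theta\ge c$. Consider
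\[
\int\jv^5\big|\sqrt f-\sqrt{\M_\Theta}\big|^2dv+|\Gamma_i+\Gamma_n-G(\Theta)| .
\]
For each $N$, Lemma~\ref{lem:static} shows that this function of time tends to zero uniformly on the set where $\D+m_6\le N$. The complement of that set has measure at most $C/N$. The function is also bounded in $L^{6/5}(0,\ell)$. It therefore tends to zero in $L^1(0,\ell)$.

\emph{Step 2: the odd part.} Put
\[
p=\frac{\sqrt f-\sqrt{\check f}}{\sqrt\delta},\qquad q=\frac{f-\check f}{2\sqrt\delta}=\frac p2\Big(\sqrt f+\sqrt{\check f}\Big).
\]
By \eqref{eq:odd}, $p$ converges weakly in $L^2(\jv^{-3}dv\,dt)$, and the limit belongs to $L^2(r^{-3}dv\,dt)$. Write the limit as $g\sqrt{\M_\Theta}$. Step 1 then gives
\begin{equation}\label{eq:qlim}
\jv\,q\rightharpoonup\jv\,\M_\Theta\,g\qquad\text{in }L^1((0,\ell)\times\R^3).
\end{equation}
In particular, $J=\int qv_1\rightharpoonup\int\M_\Theta gv_1$. Moreover, $\|q\|_{L^1_v}\le C\sqrt{\D m_3}$ is bounded in $L^{4/3}(0,\ell)$.

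\emph{Step 3: the linear equation.} Let $\psi\in\mathcal S$. The functions $L_i^*\psi$ and $L_n^*\psi$ are odd. Dividing \eqref{eq:weak} by $\sqrt\delta$, we obtain
\begin{equation}\label{eq:lin}
\sqrt\delta\,\frac d{dt}\int f\psi=E_n\int f\,\partial_1\psi+\int q\,(L_i^*+L_n^*)\psi+\frac1{2\sqrt\delta}\iint ff_*K_\psi .
\end{equation}
We pass to the limit in the sense of distributions in time. The left side tends to zero. The first term on the right tends to $E\Theta^{-1}\int\M_\Theta v_1\psi$.

Since $\psi$ is supported in an annulus, $L_i^*\psi\to Z\nabla\cdot(a(v)\nabla\psi)=-2Zr^{-3}\psi$ uniformly. By \eqref{eq:n1},
\[
\int|q|\,|L_n^*\psi+\kappa r\psi|\le C\sqrt\delta\Big(\int\jv|q|+m_2\Big).
\]
So the second term in \eqref{eq:lin} tends to $-\int\M_\Theta g\,\nu\psi$.

We split the third term with $\chi_\rho$. By \eqref{eq:near}, the near part is at most $C\sqrt{\rho\D}$. The kernel $K^\rho=(1-\chi_\rho)K_\psi$ is bounded and symmetric, and it changes sign under $(v,w)\mapsto(-v,-w)$. Hence
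\[
\frac1{2\sqrt\delta}\iint ff_*K^\rho=\iint q(v)\,\frac{f(w)+\check f(w)}2\,K^\rho(v,w)\,dv\,dw .
\]
By Step 1, $\|f-\M_\Theta\|_{L^1_v}\to0$ in $L^4(0,\ell)$. With Step 2, the last integral therefore tends to $\iint\M_\Theta(v)g(v)\M_\Theta(w)K^\rho$. We then let $\rho\to0$, using $|K_\psi|\le C/|z|$.

A countable dense family of functions $\psi$ suffices, so $g(t)$ satisfies \eqref{eq:veryweak} with $T=\Theta(t)$ for almost every $t$. Lemma~\ref{lem:ohm} gives $J\rightharpoonup E\sigma(\Theta)$. Passing to the limit in \eqref{eq:energy} gives \eqref{eq:ODE}.
\end{proof}

\section{Construction of solutions}\label{sec:exist}

This section proves Theorem~\ref{thm:exist}. Here $\delta$ is fixed, and constants may depend on it and on the bound for $|E|$.

\subsection{A regularized problem}

For $0<\eta<1$ let
\[
\theta_\eta=\chi\big(\eta(|v|^2+|w|^2)\big)(1-\chi_\eta).
\]
Let $Q^\eta$ and $D_e^\eta$ be defined with the smooth, compactly supported kernel $\theta_\eta a$ in place of $a$. The vector $(\nabla_v-\nabla_w)\theta_\eta$ is parallel to $z$. Hence the weak form of $Q^\eta$ has kernel $\theta_\eta K_\varphi$, and \eqref{eq:near} holds for this kernel with $D_e^\eta$. For $f=\M h$ we can write
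\[
Q^\eta(f)=\nabla\cdot\big(\M(A[f]\nabla h-\beta[f]h)\big),
\]
where
\[
A[f]=\int\theta_\eta a\,f_*\,dw,\qquad\beta[f]=A[f]v-\int\nabla_w\cdot(\theta_\eta a)f_*\,dw .
\]
Both coefficients are bounded by $C_\eta\|f\|_{L^1}$.

We consider the problem
\begin{equation}\label{eq:reg}
\gamma(f-f^-)+\sqrt\delta E\,\partial_1f=Q^\eta(f)+L_if+L_nf+\eta\nabla\cdot(\nabla f+vf),
\end{equation}
where $f^-=\M h^-$ is a probability density with $h^-\in L^2(\M)$. The choice $\gamma=0$ is the stationary problem. The choice $\gamma=\delta/\eta$ is an implicit Euler step of length $\eta$.

Let $\tau\in[0,1]$, $\bar h\in L^2(\M)$ and $\bar f=\M\bar h_+$. There is a unique $h\in H^1(\M)$ with $\int\M h=1$ such that, for all $\phi\in H^1(\M)$,
\begin{multline*}
\int\M\Big(\gamma(h-h^-)\phi+(\eta\,\mathrm{Id}+ZA_\delta+\tau A[\bar f])\nabla h\cdot\nabla\phi\Big)+\frac12\int(h'-h)(\phi'-\phi)\,d\varpi\\
=\tau\int\M\,\bar h_+\big(\beta[\bar f]+\sqrt\delta Ee_1\big)\cdot\nabla\phi .
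\end{multline*}
This follows from the Lax-Milgram lemma and the Gaussian Poincar\'e inequality. The jump form is continuous because $\int\M\jv h^2\le C\|h\|^2_{H^1(\M)}$. Since $H^1(\M)$ embeds compactly in $L^2(\M)$, the map $(\tau,E,\bar h)\mapsto h$ is continuous and compact. It is constant for $\tau=0$.

At a fixed point, the test function $\min(h,0)$ gives $\nabla\min(h,0)=0$. As $\int\M h=1$, this forces $h\ge0$, and so $\|\bar f\|_{L^1}=1$. Now test with $h$, and use
\[
\|h\|_{L^2(\M)}\le\eps\|\nabla h\|_{L^2(\M)}+C_\eps\|h\|_{L^1(\M)}.
\]
This bounds the fixed points uniformly in $\tau$ and $E$. The Leray-Schauder degree is therefore one, and \eqref{eq:reg} has a solution.

We also use the continuation principle of \cite{LS}. It states that a continuous compact family of maps, parametrized by a compact interval, with bounded fixed points and nonzero degree, has a compact connected set of fixed points joining the two ends of the interval. For $\gamma=0$ we thus obtain a continuum of solutions joining $E=0$ to $E=E_+$.

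Test \eqref{eq:reg} with $\log(h+\eps)$ and let $\eps\to0$. Convexity and monotone convergence give
\begin{equation}\label{eq:regH}
\gamma\big(H(f)-H(f^-)\big)+D_e^\eta+D_i+D_n\le\sqrt\delta E\int v_1f .
\end{equation}
Next test with $\jv^k$, $k\ge4$. Lemma~\ref{lem:Q}, \eqref{eq:n5} and $m_{k-4}m_2\le m_{k-2}$ give
\begin{equation}\label{eq:regm}
\gamma\big(m_k(f)-m_k(f^-)\big)+c\,m_{k+1}\le Cm_k+C\sqrt{D_e^\eta}\;m_{k-2},
\end{equation}
with constants independent of $\eta$.

\subsection{Proof of Theorem~\ref{thm:exist}}

\begin{proof}[Proof of (iii)]
For $\gamma=0$, \eqref{eq:regH} bounds the entropy production by $Cm_1$. Since $\sqrt{m_1}\,m_{k-2}\le m_{k-1}$, inequality \eqref{eq:regm} then bounds all moments, uniformly in $\eta$.

Take any sequence of such solutions with $\eta\to0$. The proof of \eqref{eq:fisher} uses only $D_i$. So a subsequence converges in $L^1$ with every polynomial weight, and the square roots converge weakly in $H^1_{\rm loc}$. The entropy productions are lower semicontinuous under this convergence. In the weak form, \eqref{eq:near} makes the region near $z=0$ uniformly negligible. The limit is therefore a steady state.

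The images of the continua under $(E,f)\mapsto(E,T(f))$ lie in a fixed compact rectangle. A subsequence converges in the Hausdorff distance. The limit $\mathcal C$ is compact and connected, and meets both lines. By the previous paragraph, each of its points comes from a steady state.
\end{proof}

\begin{proof}[Proof of (i)]
Start from the normalization of $\min(f_0,\M/\eta)$, whose entropy and moments converge to those of $f_0$. Iterate \eqref{eq:reg} with $\gamma=\delta/\eta$, evaluating $E$ at the time steps. Let $f^\eta$ be the piecewise constant interpolation.

Since $m_1\le C(1+H)$, inequality \eqref{eq:regH} bounds $H$ and the time integral of the entropy production on bounded time intervals. In particular, $\eta\sqrt{D_e^\eta}\le C\sqrt\eta$ at every step. The discrete Gronwall lemma therefore applies to \eqref{eq:regm} and bounds all moments.

By \eqref{eq:fisher}, $f^\eta$ is bounded in $L^2_tW^{1,1}_{\rm loc}$. By Lemma~\ref{lem:Q}, its difference quotients in time are bounded in $L^2_t(C_c^2)^*$. The Aubin-Lions-Simon theorem \cite[Theorem 5]{Sim} and the moment bounds give a subsequence that converges in $L^1_{t,v}$, locally in time. It also converges weakly in $L^1_v$ at every time. We pass to the limit in \eqref{eq:weak} as in the proof of (iii).

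Interpolating \eqref{eq:fisher} with the moments bounds $f^\eta$ in $L^{p}_{t,v}$ for some $p>1$. Hence $H(f^\eta(s))\to H(f(s))$ for almost every $s$, along a further subsequence. Lower semicontinuity in \eqref{eq:regH} now gives \eqref{eq:entropy}.
\end{proof}

\begin{proof}[Proof of (ii)]
Let $\mathcal W^{k,p}$ be the space of functions whose derivatives up to order $k$ lie in $L^p$ with every polynomial weight. We first check that $L_n$ maps this space to itself. The gain term is
\[
\frac\kappa{2\pi}\int_{\R^3}\int_{\mathbb S^2}|z\cdot n|\,f(\tilde v)\M_\delta(\tilde w)\,dn\,dw,\qquad\tilde v=v-\frac{2(z\cdot n)n}{1+\delta},\quad\tilde w=w+\frac{2\delta(z\cdot n)n}{1+\delta}.
\]
For fixed $n$, the map $(v,w)\mapsto(\tilde v,\tilde w)$ preserves volume, and $w\mapsto\tilde w$ has Jacobian $\frac{1-\delta}{1+\delta}\ge\frac13$. Also $\jv+|z|\le C\langle\tilde v\rangle\langle\tilde w\rangle$. This gives the weighted $L^1$ and $L^\infty$ bounds, and interpolation gives the others. By translation invariance, derivatives fall on $f$ and $\M_\delta$.

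By \eqref{eq:fisher} and the moment bounds, a steady state belongs to $\mathcal W^{0,p}$ for $p<3$ and to $\mathcal W^{1,p}$ for $p<\frac32$. It solves
\[
-\nabla\cdot\big((a*f+ZA_\delta)\nabla f\big)=\nabla\cdot\big(f\,(ZA_\delta v-b*f-\sqrt\delta Ee_1)\big)+L_nf .
\]
The diffusion matrix is bounded, H\"older continuous, and at least $c\jv^{-3}\mathrm{Id}$. The function $b*f$ lies in $L^q$ for all $\frac32<q<\infty$.

We apply the interior $W^{1,p}$ estimates on unit balls. Their constants grow polynomially in $|v|$, as one sees by freezing the coefficients on balls whose radius is a negative power of $\jv$. We obtain $f\in\mathcal W^{1,p}$ first for $p<3$ and then, by Sobolev's inequality, for all $p<\infty$. If $f\in\mathcal W^{k,p}$ for all $p<\infty$, then $a*f$ and $b*f$ have bounded derivatives up to order $k$. Differentiating the equation gives $f\in\mathcal W^{k+1,p}$. So $f$ is a Schwartz function. The gain term is nonnegative, and the strong maximum principle gives $f>0$.
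\end{proof}

\section{Analysis of the ODE and proof of the main results}\label{sec:ode}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
Suppose that (i) fails along a sequence $\delta_n\to0$, with solutions $f_n$ and starting times $t_{0,n}$. Translate these times to zero. The bounds of Proposition~\ref{prop:unif} are unaffected, and a subsequence of the fields converges uniformly on $[0,\ell]$. Proposition~\ref{prop:limit} gives a limit $\Theta$ that solves \eqref{eq:ODE}. Since $\sigma$ is locally Lipschitz, the solutions of \eqref{eq:ODE} with fields $E_n$ and initial values $T(f_n(0))$ also converge uniformly to $\Theta$. All three terms in (i) then tend to zero uniformly in $t$, which is a contradiction.

The same argument applies to steady states. In that case $\Theta$ is constant, so $E^2=\Phi(\Theta)$. This proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
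We have $T_*\ge\sqrt{125}>\frac32$. By \eqref{eq:Phi},
\[
\Phi(\tfrac32)\ge\frac3{16}\cdot\frac4{27}Z^2=\frac{Z^2}{36},\qquad\Phi(T_*)\le\frac8{3\pi}\,\frac{(2Z)^2}{T_*^2}=\frac{128}{3\pi}Z\kappa .
\]
Thus \eqref{eq:range} implies
\begin{equation}\label{eq:S}
\Phi(T_*)<E_0^2<\Phi(\tfrac32).
\end{equation}
Also $\inf_{T\ge3/2}\Phi>0$. Fix $E_+>E_0$ with $E_+^2>\max_{[1,T_*]}\Phi$.

\emph{Three steady states.} Let $\mathcal C$ be the set from Theorem~\ref{thm:exist}. By Theorem~\ref{thm:limit}(ii), $|E^2-\Phi(T)|$ is as small as we wish on $\mathcal C$ when $\delta$ is small. Consequently, $\mathcal C$ contains a point $P_0$ with $E=0$ and $T<\frac32$, and a point $P_+$ with $E=E_+$ and $T>T_*$. By \eqref{eq:S}, it avoids the two segments
\[
\Sigma_1=\{T=\tfrac32,\ E\le E_0\},\qquad\Sigma_2=\{T=T_*,\ E\ge E_0\}.
\]
Consider the relatively open subsets of $[0,E_+]\times(0,\infty)$ given by
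\begin{gather*}
U_1=\{E<E_0,\ T<\tfrac32\},\qquad U_3=\{E>E_0,\ T>T_*\},\\
U_2=\{T<\tfrac32\}\cup\{E>E_0,\ T<T_*\}.
\end{gather*}
Each contains exactly one of $P_0$ and $P_+$. The connected set $\mathcal C$ therefore meets each of the three boundaries. Outside $\Sigma_1\cup\Sigma_2$, the boundaries of $U_1$, $U_2$, $U_3$ are the parts of the line $E=E_0$ on which $T<\frac32$, $\frac32<T<T_*$ and $T>T_*$, respectively. This proves (i).

\emph{The two regimes.} Write \eqref{eq:ODE} as $\frac32\Theta'=\sigma(\Theta)(E^2-\Phi(\Theta))$. Suppose that $E=E_0$ for $t\ge t_1$, and that $T(f(t_1))\le\frac32-c_0$ with $c_0>0$ independent of $\delta$. By \eqref{eq:S}, the vector field is negative at $\frac32$. Hence there is $c_1>0$ with two properties:
\begin{itemize}
\item solutions that start at or below $\frac32$ are below $\frac32-c_1$ one time unit later,
\item solutions that start at or below $\frac32-c_0$ stay below $\frac32-c_1$ for one time unit.
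\end{itemize}
Take $\ell=1$ and $\eps<c_1$ in Theorem~\ref{thm:limit}. If $t_2>t_1$ were the first time at which $T(f)=\frac32$, that theorem with $t_0=\max(t_1,t_2-1)$ would give $T(f(t_2))<\frac32$, a contradiction. So $T(f(t))<\frac32$ for all $t\ge t_1$.

The vector field is positive at $T_*$. In the same way, $T(f(t_1))\ge T_*+c_0$ implies $T(f(t))>T_*$ for all $t\ge t_1$. The choice $t_1=0$ proves (ii).

\emph{Hysteresis.} Let $\Theta(0)=T(\M)=1$. For the first field, increase $E$ from $0$ to $E_0$ and then keep it constant. By \eqref{eq:S}, $\Theta$ stays below $\frac32$.

For the second field, increase $E$ from $0$ to $E_+$. We have $\Theta\ge1$, and the vector field with $E=E_+$ is positive on $[1,T_*]$. We can therefore hold the field at $E_+$ until $\Theta>T_*$. Then decrease it to $E_0$ and keep it constant. By \eqref{eq:S}, $\Theta$ stays above $T_*$.

Let $t_1$ be a time after which both fields equal $E_0$. For small $\delta$, Theorem~\ref{thm:limit} on $[0,t_1]$ transfers these strict inequalities to $T(f(t_1))$, with a margin independent of $\delta$. The previous step then proves (iii).
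\end{proof}

\begin{thebibliography}{99}

\bibitem{BGL} C. Bardos, F. Golse and C. D. Levermore. Fluid dynamic limits of kinetic equations II. Convergence proofs for the Boltzmann equation. \emph{Comm. Pure Appl. Math.} 46 (1993), 667--753.

\bibitem{CELMR1} E. Carlen, R. Esposito, J. L. Lebowitz, R. Marra and A. Rokhlenko. Nonunique stationary states in driven collisional systems with application to plasmas. \emph{Phys. Rev. E} 52 (1995), R40.

\bibitem{CELMR2} E. Carlen, R. Esposito, J. L. Lebowitz, R. Marra and A. Rokhlenko. Kinetics of a model weakly ionized plasma in the presence of multiple equilibria. \emph{Arch. Rational Mech. Anal.} 142 (1998), 193--218.

\bibitem{CLM} E. A. Carlen, J. L. Lebowitz and C. Mouhot. Exponential approach to, and properties of, a non-equilibrium steady state in a dilute gas. arXiv:1406.4097.

\bibitem{DL} P. Degond and B. Lucquin-Desreux. Transport coefficients of plasmas and disparate mass binary gases. \emph{Transport Theory Statist. Phys.} 25 (1996), 595--633.

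\bibitem{Des} L. Desvillettes. Entropy dissipation estimates for the Landau equation in the Coulomb case and applications. \emph{J. Funct. Anal.} 269 (2015), 1359--1403.

\bibitem{Gur1} A. V. Gurevich. The temperature of plasma electrons in a variable electric field. \emph{Soviet Physics JETP} 8 (1959), 271.

\bibitem{Gur2} A. V. Gurevich. Certain special features of ohmic heating of electron gas in a plasma. \emph{Soviet Physics JETP} 11 (1960), 85.

\bibitem{HHJW} L.-B. He, R. M. H\"ofer, J. Ji and R. Winter. Runaway avalanches in plasmas with external electric fields: spatially inhomogeneous case in a perturbation framework. arXiv:2605.14520.

\bibitem{JM} J. Jang and N. Masmoudi. Derivation of Ohm's law from the kinetic equations. arXiv:1211.2465.

\bibitem{LR} J. L. Lebowitz and A. Rokhlenko. Current-voltage characteristic of a partially ionized plasma in cylindrical geometry. arXiv:physics/9704010.

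\bibitem{LS} J. Leray and J. Schauder. Topologie et \'equations fonctionnelles. \emph{Ann. Sci. \'Ecole Norm. Sup.} 51 (1934), 45--78.

\bibitem{Sim} J. Simon. Compact sets in the space $L^p(0,T;B)$. \emph{Ann. Mat. Pura Appl.} 146 (1987), 65--96.

\bibitem{SH} L. Spitzer and R. H\"arm. Transport phenomena in a completely ionized gas. \emph{Phys. Rev.} 89 (1953), 977--981.

\bibitem{Vil} C. Villani. On a new class of weak solutions to the spatially homogeneous Boltzmann and Landau equations. \emph{Arch. Rational Mech. Anal.} 143 (1998), 273--307.

\end{thebibliography}

\end{document}
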